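\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\kk}{{\mathbf k}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}

\begin{document}

\title{Sharp bounds for billiard trajectories with fixed ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\R^{m+1}$ be a closed convex hypersurface of class $C^2$. We prove that two points of $X$ whose chord does not lie in $X$ are joined by at least $n+1$ billiard trajectories with $n$ reflections. The bound is sharp and settles a conjecture of Farber. We extend it to all compact Riemannian manifolds with strictly convex connected boundary, where the number is infinite unless the manifold is contractible. For closed trajectories through a given point of $X$ and even $n$ we obtain the sharp bound $mn/2$. No genericity is assumed.
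\end{abstract}

\maketitle

\section{\bf Introduction}

Since the work of Birkhoff \cite{Bi}, billiard trajectories have been counted as critical points of the length of an inscribed polygon. In higher dimensions this was carried out for periodic trajectories by Farber and Tabachnikov \cite{FT}, Farber \cite{F2} and Karasev \cite{Ka}, and for trajectories with fixed ends by Farber \cite{F1,F2}. In these papers Morse theory gives the bounds for generic tables, while Lusternik--Schnirelman theory gives bounds, often weaker, for all tables. Our aim is to close this gap for the problem with fixed ends.

Let $T\subset\R^{m+1}$, $m\ge1$, be a compact convex body whose boundary $X$ is of class $C^2$, and let $n\ge1$. A \emph{billiard trajectory from $A$ to $B$ with $n$ reflections} is a sequence $A=x_0,x_1,\dots,x_n,x_{n+1}=B$ of points of $X$ such that each link $x_ix_{i+1}$ meets the interior of $T$ and the law of reflection holds at $x_1,\dots,x_n$.

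For $X$ smooth and strictly convex and $A\ne B$, Theorem 1 of \cite{F1} gives $n+1$ such trajectories if $m$ is odd or the data are generic. For even $m$, and in particular for billiards in $\R^3$, it gives $[(n+1)/2]+1$. Farber conjectured in \cite{F1} that $n+1$ is the correct bound for even $m$ too. We know of no later improvement of his estimate. We prove the conjecture, under weaker assumptions on $X$.

\begin{theorem}\label{main}
Let $X\subset\R^{m+1}$ be a closed convex hypersurface of class $C^2$, and let $A,B\in X$. If the segment $AB$ does not lie in $X$, then for every $n\ge1$ there are at least $n+1$ billiard trajectories from $A$ to $B$ with $n$ reflections. If the segment lies in $X$, there are at least $n$.
\end{theorem}

On the unit sphere with $B\ne\pm A$ there are exactly $n+1$ trajectories \cite[\S1]{F1}. So the bound $n+1$ is optimal for all $m$ and $n$.

The bound depends neither on the Euclidean metric nor on the topology of the table. In a Riemannian manifold with boundary, the links of a billiard trajectory are nonconstant geodesics which meet the boundary only at their ends. The boundary is called strictly convex if its second fundamental form is positive definite.

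\begin{theorem}\label{riem}
Let $M$ be a smooth compact connected Riemannian manifold of dimension $m+1\ge2$ with strictly convex boundary. Let $A\ne B$ be points of the same component of $\partial M$. Then for every $n\ge1$ there are at least $n+1$ billiard trajectories from $A$ to $B$ with exactly $n$ reflections. If $M$ is not contractible, there are infinitely many.
\end{theorem}

Conjugate points and trapped geodesics are allowed. For points on different boundary components there may be no trajectory at all (Remark \ref{neck}). The last assertion is a billiard analogue of Serre's theorem on geodesics joining two points \cite{Se}. Morse theory on path spaces was applied to billiards by Irie \cite{Ir}, with the number of reflections bounded rather than prescribed.

If $A=B$, the group $\Z_2$ acts on trajectories by reversal, and one counts its orbits.

\begin{theorem}\label{closed}
Let $X\subset\R^{m+1}$, $m\ge2$, be a closed convex hypersurface of class $C^2$, and let $A\in X$. The number of $\Z_2$-orbits of billiard trajectories from $A$ to $A$ with $n$ reflections is at least $n$. If $n$ is even, it is at least $mn/2$, and this value is attained by some ellipsoids.
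\end{theorem}

In \cite[Theorem 1]{F2} the bound $n$ is proved for odd $m$, and the bound $mn/2$ for generic data. For arbitrary data and even $n$, the introduction of \cite{F2} (arXiv version) predicts $n+m-1$ orbits if $m\ge3$ is odd, and $n/2+m-1$ if $m$ is even. Theorem \ref{closed} implies this prediction except when $n=2$ and $m$ is odd, where the ellipsoids disprove it.

The idea of the proofs is as follows. The homology of the configuration space lies in degrees spaced $m-1$ apart. A trajectory with fixed ends has nullity at most $m$. By the shifting theorem of Gromoll and Meyer \cite{GM}, its local homology then occupies too short a range to account for two of these degrees. Local homology was used for periodic billiard trajectories by Mazzucchelli \cite{Mz}, and our nullity estimate is the fixed-end version of his bound $2m$. The proof of Theorem \ref{main} needs only \S\ref{s2}, Lemma \ref{poincare} and \S\ref{s71}.

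Two questions remain open here. We do not know whether Theorem \ref{main} holds for hypersurfaces of class $C^1$. In Theorem \ref{closed} with $n$ odd, the ellipsoids have $1+m(n-1)/2$ orbits, which matches our bound only for $m=2$.

\section{\bf Billiard trajectories and local homology of critical points}\label{s2}

Homology is taken with coefficients in a field $\kk$. The \emph{local homology} of an isolated critical point $x$ of a function $f$, with $f(x)=c$, is
\[C_*(f,x)=H_*(\{f<c\}\cup\{x\},\{f<c\}).\]
We use the following standard consequence of the shifting theorem \cite{GM}. For $C^2$ functions see \cite[Chapter 8]{MW} or \cite[\S I.5]{Ch}.

\begin{proposition}\label{shift}
Let $x$ be an isolated critical point of a $C^2$ function $f$ on a finite-dimensional manifold, with index $\lambda$ and nullity $\nu$. Then either $C_*(f,x)$ has total dimension one, or $C_q(f,x)=0$ for all $q$ outside the range $\lambda<q<\lambda+\nu$.
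\end{proposition}

Suppose $\nu\le m$. If $m=1$, it follows that $\dim C_*(f,x)\le1$. If $m\ge2$, it follows that
\begin{equation}\label{gap}
C_q(f,x)\ne0,\quad C_{q'}(f,x)\ne0\quad\Longrightarrow\quad |q-q'|\le m-2.
\end{equation}

\begin{definition}
Let $V$ be a graded vector space. For $m\ge2$, let $\sep V$ be the supremum of the cardinalities of sets of degrees $q$ with $V_q\ne0$, any two of which differ by at least $m-1$. For $m=1$ put $\sep V=\dim V$.
\end{definition}

\begin{proposition}\label{count}
Let $f$ be a $C^2$ function on a manifold $W$ with boundary, and let $a$ be a regular value such that $\{f\ge a\}$ is compact. Assume that at each point of $\partial W$ the derivative of $f$ along some outward vector is positive, and that all critical points have nullity at most $m$. Then $f$ has at least $\sep H_*(W,\{f\le a\})$ critical points.
\end{proposition}

\begin{proof}
We may assume that there are finitely many critical points. A partition of unity gives a gradient-like vector field pointing outwards along $\partial W$. Its descending flow stays in $W$, so the Morse inequalities hold in their usual form (cf.\ \cite[Chapter I]{Ch}):
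\begin{equation}\label{morse}
\dim H_q(W,\{f\le a\})\le\sum_x\dim C_q(f,x).
\end{equation}
For $m\ge2$, by \eqref{gap} no critical point contributes to two degrees differing by $m-1$ or more. For $m=1$, sum \eqref{morse} over $q$.
\end{proof}

For a closed $m$-manifold $X$ and points $A,B\in X$, consider the configuration space of \cite{F1},
\[G_n=\{(x_1,\dots,x_n)\in X^n:\ x_i\ne x_{i+1}\text{ for }0\le i\le n\},\]
where $x_0=A$ and $x_{n+1}=B$. In the rest of this section $X$ is a closed convex $C^2$ hypersurface, and $A=B$ is allowed. Put
\[l_i=|x_{i+1}-x_i|,\qquad e_i=(x_{i+1}-x_i)/l_i,\qquad L=l_0+\dots+l_n,\]
and let $\pi_i$ be the orthogonal projection onto $T_{x_i}X$. For positive numbers $w_0,\dots,w_n$, the equation $\sum w_i\,dl_i=0$ at a point of $G_n$ means
\begin{equation}\label{snell}
w_{i-1}\pi_ie_{i-1}=w_i\pi_ie_i,\qquad i=1,\dots,n.
\end{equation}
By convexity, a chord either lies in $X$ and is tangent to $X$ at both ends, or meets the interior of $T$ and is transversal at both ends. Thus the billiard trajectories are the critical points of $L$ with no link lying in $X$.

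\begin{lemma}\label{null}
The nullity of $L$ at a billiard trajectory is at most $m$.
\end{lemma}

\begin{proof}
The Hessian of $L$ on $\bigoplus T_{x_i}X$ is block tridiagonal. The block pairing $v\in T_{x_i}X$ with $v'\in T_{x_{i+1}}X$ is
\[-l_i^{-1}\bigl(\langle v,v'\rangle-\langle v,e_i\rangle\langle v',e_i\rangle\bigr).\]
Up to a factor, this is the scalar product of the projections of $v$ and $v'$ to $e_i^\perp$. By transversality both tangent spaces project isomorphically onto $e_i^\perp$, so the block is nondegenerate. If $(v_1,\dots,v_n)$ lies in the kernel and $v_1=0$, the first row gives $v_2=0$, the second gives $v_3=0$, and so on. Hence the kernel embeds in $T_{x_1}X$.
\end{proof}

The space $G_n$ is not compact. Instead of truncating it as in \cite{F1,FT}, we change $L$ where some link is short. The next lemma shows that this creates no harmful critical points.

\begin{lemma}\label{short}
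Given $\eta>0$, every sufficiently small $\delta>0$ has the following property. Suppose that $x\in G_n$ satisfies $L(x)\ge|A-B|+\eta$ and \eqref{snell}, with weights such that
\begin{equation}\label{weights}
w_i\ge1\ \text{ for all } i,\qquad w_i=1\ \text{ whenever } l_i>\delta.
\end{equation}
Then all $l_i>\delta$, and $x$ is a billiard trajectory.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such configurations, with $\delta\to0$, each having a link which is of length at most $\delta$ or lies in $X$. Pass to a subsequence along which all $x_i$ and $e_i$ converge and the set $\{i:l_i\le\delta\}$ is constant.

Call the $i$-th link \emph{flat} if $\lim e_i$ is tangent to $X$ at $\lim x_i$. By convexity this is equivalent to tangency at $\lim x_{i+1}$. Links with $l_i\le\delta$ are flat, and at least one link is flat.

Let link $i$ be flat, let link $j$ be adjacent to it, and let $\pi$ be the projection at their common vertex. Either $l_j\le\delta$, or $w_j=1$ and
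\[|\pi e_j|=w_i|\pi e_i|\ge|\pi e_i|\to1.\]
In both cases link $j$ is flat. So all links are flat. By \eqref{snell} the vectors $\pi_ie_{i-1}$ and $\pi_ie_i$ are positively proportional, so all the $e_i$ have the same limit. Now $B-A=\sum l_ie_i$ gives $L\to|A-B|$, a contradiction.
\end{proof}

For $\delta>0$ fix a smooth function $g:(0,\infty)\to\R$ with
\begin{equation}\label{g}
g(t)=t\ \text{ for } t\ge\delta,\qquad g'\ge1,\qquad g(t)\to-\infty\ \text{ as } t\to0.
\end{equation}
Then $g(t)\le t$. Put $\Sigma=\{x\in G_n:L(x)=|A-B|\}$. This set is empty unless $A\ne B$ and the segment $AB$ lies in $X$.

\begin{proposition}\label{reduce}
Suppose that there are finitely many billiard trajectories in $G_n$, and let $K\subset G_n-\Sigma$ be compact. Then for small $\delta$ the function $f=-\sum g(l_i)$ has a regular value $b$ such that $W=\{f\le b\}$ is compact and contains $K$. Moreover, each critical point of $f$ in $W$ is a billiard trajectory and has nullity at most $m$.
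\end{proposition}

\begin{proof}
Choose $\eta>0$ with $L>|A-B|+2\eta$ on $K$. Take $\delta$ as in Lemma \ref{short} and so small that $f=-L$ on $K$. The sublevel sets of $f$ are compact by \eqref{g}.

Let $x$ be a critical point with $f(x)\le-|A-B|-\eta$. Since $L\ge-f$, Lemma \ref{short} applies with $w_i=g'(l_i)$. So $x$ is a billiard trajectory and $f=-L$ near $x$, and Lemma \ref{null} bounds the nullity. There are finitely many such points, so we may take a regular value $b$ between $-|A-B|-2\eta$ and $-|A-B|-\eta$.
\end{proof}

\begin{corollary}\label{euclid}
The number of billiard trajectories from $A$ to $B$ with $n$ reflections is at least $\sep V$, where $V$ is the image of $H_*(G_n-\Sigma)\to H_*(G_n)$.
\end{corollary}

\begin{proof}
Assume that the number is finite. Any finite set of classes of $V$ is carried by a compact set $K\subset G_n-\Sigma$, and so comes from $H_*(W)$. Apply Proposition \ref{count} with $a<\min f$.
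\end{proof}

\section{\bf Variational reduction for Riemannian tables}\label{s3}

Let $M,A,B$ be as in Theorem \ref{riem}, and let $X$ be the component of $\partial M$ containing $A$ and $B$. We count only trajectories with all reflections on $X$.

Near $\partial M$ the metric has the form $dr^2+h_r$, $-\epsilon<r\le0$, with $\partial_rh_r$ positive definite. Extend $h_r$ to all $r>0$ keeping this property. We obtain a complete manifold $\widehat M$ which deformation retracts to $M$. Along a nonconstant geodesic in $\{r>-\epsilon\}$, every critical point of $r$ is a strict local minimum. Hence a nonconstant geodesic of $\widehat M$ with ends on $X$ runs in the interior of $M$ and is transversal to $X$ at both ends.

Let $P_n$ be the space of \emph{strings} $(\gamma_0,\dots,\gamma_n)$, where $\gamma_i:[0,1]\to\widehat M$ is a continuous path from $x_i\in X$ to $x_{i+1}\in X$, with $x_0=A$ and $x_{n+1}=B$. Let $\Delta_i\subset P_n$ be the set where $\gamma_i$ is constant, and let $\Delta=\bigcup\Delta_i$.

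An intersection of $k\le n$ of the sets $\Delta_i$ is a copy of $P_{n-k}$. The intersection of all $n+1$ is empty, since $A\ne B$. The spaces $P_j$ are metrizable Banach manifolds, hence absolute neighborhood retracts. Therefore all unions of these intersections are absolute neighborhood retracts, and the inclusions between them are cofibrations \cite{Hu}. In particular, excision and Mayer--Vietoris sequences apply to them.

It also follows that there is a homotopy of the identity of $P_n$, fixed on $\Delta$, which carries an open neighborhood $U$ of $\Delta$ into $\Delta$. Thus
\begin{equation}\label{inj}
H_*(P_n,\Delta)\to H_*(P_n,U)\quad\text{is injective.}
\end{equation}

\begin{proposition}\label{rreduce}
Any union $P'$ of components of $P_n$ contains at least $\sep H_*(P',P'\cap\Delta)$ billiard trajectories.
\end{proposition}

\begin{proof}
Assume that $P'$ contains finitely many trajectories. Let $V$ be a finite-dimensional graded subspace of $H_*(P',P'\cap\Delta)$. It suffices to find $\sep V$ trajectories.

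\emph{Step 1: broken geodesics} (cf.\ \cite[\S\S16--17]{Mi}).
Represent a basis of $V$ by relative cycles. For large $N_0$, replace every path occurring in them by the broken geodesic with the same values at the times $j/N_0$. The replacement is realized by a homotopy fixing end points and constant paths, so the classes are unchanged.

For piecewise smooth strings put
\[l_i=\Bigl(\int_0^1|\dot\gamma_i|^2dt\Bigr)^{1/2},\qquad L=\sum l_i.\]
The length of $\gamma_i$ is at most $l_i$, with equality for a geodesic. Choose $c$ greater than the values of $L$ on our cycles and on all trajectories in $P'$. Choose a multiple $N$ of $N_0$ such that $(c+1)/\sqrt N$ is less than the injectivity radius throughout the ball of radius $c+1$ about $A$.

Consider the strings in $P'$ with $L<c+1$ whose paths are geodesic on each interval $[j/N,(j+1)/N]$. They are determined by their vertices and form an open subset of $\widehat M^{(n+1)(N-1)}\times X^n$, on which the functions $l_i^2$ are smooth. Its subset $Y=\{L\le c\}$ is compact and contains our cycles. Put $D=Y\cap\Delta$ and $W=Y-D$.

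\emph{Step 2: short links.}
We claim that the following holds for small $\delta$. If $\sum w_i\,dl_i=0$ at a point of $W$, with weights satisfying \eqref{weights}, then all $l_i>\delta$ and the point is a billiard trajectory.

Varying the interior vertices shows that each $\gamma_i$ is a geodesic. Varying $x_i$ gives \eqref{snell}, where now $e_{i-1}$ and $e_i$ are the incoming and outgoing unit velocities at $x_i$. So it is enough to exclude links with $l_i\le\delta$.

Suppose that they occur for a sequence $\delta\to0$, and pass to a subsequence along which all the geodesics converge. Some limit is constant. Some limit is nonconstant, since $A\ne B$. So there are adjacent links $i,j$ with $l_i\to0$ and $\lim l_j>0$. Eventually $w_j=1$, and at the common vertex $|\pi e_j|\ge|\pi e_i|\to1$. The limit of $\gamma_j$ is then a nonconstant geodesic with ends on $X$ which is tangent to $X$ at one end. This is impossible, and the claim follows.

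\emph{Step 3: the nullity of $L$ at a trajectory is at most $m$.}
Let $v$ lie in the kernel of the Hessian. The linearized equations at the interior vertices say that $v$ defines an unbroken Jacobi field $J_i$ along each $\gamma_i$. Its end values are tangent to $X$.

Whenever $J_i(0)=0$, the field $J_i$ comes from a family of geodesics $t\mapsto\exp_{x_i}(tu(s))$. Let $z_i$ be the derivative of $u/|u|$ at $s=0$. It is orthogonal to $\dot\gamma_i(0)$. If $z_i=0$, then $J_i(t)$ is a constant multiple of $t\dot\gamma_i(t)$, and transversality at $t=1$ forces $J_i=0$.

Since $J_0(0)=0$, the vector $z_0$ is defined, and it lies in a space of dimension $m$. Suppose $z_0=0$, so that $J_0=0$. If $J_{i-1}=0$, then $J_i(0)=0$, and the linearized equation at $x_i$ reads $\pi_iz_i=0$. Thus $z_i$ is orthogonal both to $X$ and to the transversal vector $\dot\gamma_i(0)$. Hence $z_i=0$ and $J_i=0$. By induction $v=0$, so the map $v\mapsto z_0$ is injective.

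\emph{Step 4: counting.}
Put $F=\sum g(l_i)$ on $W$, with $g$ as in \eqref{g}. The sets $\{F\ge a\}$ are compact. By Steps 2 and 3, the critical points of $F$ are billiard trajectories, of nullity at most $m$.

Every convex combination of $dF$ and $dL$ has weights satisfying \eqref{weights}. By Step 2 and the choice of $c$, none vanishes on $\{L=c\}$. So $W$ is a manifold with boundary $\{L=c\}$, and at each boundary point there is a vector on which both $dF$ and $dL$ are positive.

The function $F$ is bounded on the compact set $Y-U$, so it has a regular value $a$ with $\{F\le a\}\subset U$. The set $D\cup\{F\le a\}$ is a neighborhood of $D$ in $Y$. By excision, the map $H_*(Y,D)\to H_*(P_n,U)$ factors through
\[H_*(Y,D\cup\{F\le a\})\simeq H_*(W,\{F\le a\}).\]
By \eqref{inj}, $V$ is a subquotient of this space. Proposition \ref{count} completes the proof.
\end{proof}

\section{\bf Homology of the spaces of strings}

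For spheres the next lemma is contained in \cite{F1,F2}. We need it for homology spheres, and include a short proof.

\begin{lemma}\label{poincare}
Let $X$ be a closed $m$-manifold with the integral homology of $S^m$. The Poincar\'e polynomial of $G_n$ is $\sum_{j=0}^{n}t^{j(m-1)}$ if $A\ne B$, and $\sum_{j=0}^{n-1}t^{j(m-1)}$ if $A=B$.
\end{lemma}

\begin{proof}
Let $Z\supset G_n$ be obtained by dropping the condition $x_n\ne B$. Forgetting the last point repeatedly presents $Z$ as an iterated bundle with acyclic fiber $X-\{\mathrm{pt}\}$. So $Z$ is acyclic.

The complement $Z-G_n=\{x_n=B\}$ is a copy of $G_{n-1}$. It is a closed submanifold of codimension $m$ with trivial normal bundle. By the Thom isomorphism,
\[\widetilde H_q(G_n)\simeq H_{q+1}(Z,G_n)\simeq H_{q+1-m}(G_{n-1}).\]
The Poincar\'e polynomials therefore satisfy $p_n=1+t^{m-1}p_{n-1}$. Finally, $G_0$ is a point if $A\ne B$ and is empty if $A=B$.
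\end{proof}

\begin{theorem}\label{top}
In the setting of \S\ref{s3} the following statements hold.
\begin{enumerate}
\item[(a)] If $M$ is contractible, the Poincar\'e polynomial of $(P_n,\Delta)$ is $t^n\sum_{j=0}^nt^{j(m-1)}$.
\item[(b)] If $\pi_1(M)$ is infinite, then $H_*(P',P'\cap\Delta)\ne0$ for infinitely many components $P'$ of $P_n$.
\item[(c)] If $M$ is simply connected and not contractible, there is a prime $p$ such that $H_q(P_n,\Delta;\Z_p)\ne0$ for infinitely many $q$.
\end{enumerate}
\end{theorem}

The proof occupies the next two sections and uses the following notation. Let $\Omega$ be the space of paths from $A$ to $B$ in $\widehat M$, and let $\kappa:P_n\to\Omega$ be concatenation. For $j\le n$ embed $P_j$ in $P_n$ by appending constant paths at $B$, and put
\[D_j=P_j\cap(\Delta_0\cup\dots\cup\Delta_j),\qquad D_j'=P_j\cap(\Delta_0\cup\dots\cup\Delta_{j-1}).\]
Then $D_n=\Delta$ and $D_0=D_0'=\emptyset$. For $j\ge1$ we have $D_j=D_j'\cup P_{j-1}$ and $D_j'\cap P_{j-1}=D_{j-1}$. So excision gives
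\begin{equation}\label{exc}
H_*(P_{j-1},D_{j-1})\simeq H_*(D_j,D_j'),
\end{equation}
and likewise in cohomology.

Let $\beta$ be a path from $A$ to $B$ in $X$. Cutting it at times $0\le t_1\le\dots\le t_j\le1$ defines a singular simplex $\sigma_j(\beta)$ in $P_j$. Its face $t_i=t_{i+1}$ lies in $\Delta_i$, where $t_0=0$ and $t_{j+1}=1$.

\begin{lemma}\label{simplex}
The class of $\sigma_n(\beta)$ in $H_n(P_n,\Delta)$ is nonzero.
\end{lemma}

\begin{proof}
Under \eqref{exc}, the boundary map of the triple $(P_j,D_j,D_j')$ takes $[\sigma_j(\beta)]$ to $\pm[\sigma_{j-1}(\beta)]$. The class of the point $\sigma_0(\beta)$ in $H_0(P_0)$ is nonzero.
\end{proof}

\section{\bf Proof of Theorem \ref{top} for $M$ contractible and for $\pi_1(M)$ infinite}

Let $M$ be contractible. By Lefschetz duality $X=\partial M$ is a homology sphere. Consider the map $P_n\to X^n$ recording the points $x_i$. It is a fibration with contractible fibers. So is its restriction to each nonempty intersection of the $\Delta_i$, viewed as a map to the corresponding intersection of the sets $\{x_i=x_{i+1}\}$. Mayer--Vietoris sequences and duality in $X^n$ give
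\[H^q(P_n,\Delta)\simeq H^q(X^n,X^n-G_n)\simeq H_{nm-q}(G_n).\]
Statement (a) now follows from Lemma \ref{poincare}.

Let $\pi_1(M,A)$ be infinite, and let $\Gamma$ be the image of $\pi_1(X,A)$ in it. Strings with nonhomotopic concatenations lie in different components of $P_n$. If $\Gamma$ is infinite, the paths $\beta$ in $X$ represent infinitely many homotopy classes in $M$, and (b) follows from Lemma \ref{simplex}.

If $\Gamma$ is finite, take for $\gamma_0,\dots,\gamma_{n-1}$ a fixed loop at $A$ whose class is not in $\Gamma$. Take for $\gamma_n$ a path from $A$ to $B$ which is not homotopic, with fixed ends, to a path in $X$. There are infinitely many classes of such $\gamma_n$, and they give distinct components $P'$. Whether a path can be deformed into $X$ does not change when its ends move in $X$. Hence these components are disjoint from $\Delta$, and $H_0(P',P'\cap\Delta)\ne0$. This proves (b).

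\section{\bf Proof of Theorem \ref{top} for $M$ simply connected}

Let $M$ be simply connected and not contractible. Then $\widetilde H_*(M;\kk)\ne0$ for some finite prime field $\kk=\Z_p$. Put $H=H^*(\Omega;\kk)$. This is the cohomology of the loop space of $M$. By Serre \cite{Se}, it is finite-dimensional in each degree and nonzero in infinitely many degrees.

The two lemmas below are of a known kind. Compare \cite{LS} for the first, and the theory of $P$-algebras in \cite{Mg} for the second.

\begin{lemma}\label{borel}
The algebra $H$ is a tensor product of infinitely many algebras $\kk[y_i]/(y_i^{k_i})$, with $\deg y_i>0$ and $2\le k_i<\infty$.
\end{lemma}

\begin{proof}
By Borel's structure theorem for Hopf algebras \cite{Bo}, $H$ is a tensor product of algebras with one generator. Since $H$ is infinite-dimensional, it suffices to show that every class $y$ of positive degree is nilpotent.

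The Eilenberg--Moore spectral sequence of the path fibration gives an exhaustive filtration $F_0\subset F_1\subset\cdots$ of $H$ in which $F_s/F_{s-1}$ is a subquotient of $\widetilde H^*(M)^{\otimes s}$. Each $F_s$ is thus finite-dimensional. It is also invariant under the Steenrod operations \cite{Re}.

Let $y\in F_s$. If $p$ and $\deg y$ are both odd, then $y^2=0$. Otherwise all the powers $y^{p^k}$ are obtained from $y$ by Steenrod operations. They lie in $F_s$ and therefore vanish for large $k$.
\end{proof}

\begin{lemma}\label{ext}
Let $S$ be a graded $H$-module which is nonzero in only finitely many degrees. Let $E$ be a free graded $H$-module with generators in nonnegative degrees. Then $\Ext_H^{*,*}(S,E)=0$.
\end{lemma}

\begin{proof}
Filtering $S$ by degree reduces the claim to $S=\kk$. Let $H_r\subset H$ be the product of the first $r$ factors in Lemma \ref{borel}. It is a finite-dimensional Poincar\'e duality algebra with top degree at least $r$. The module $E$ is free over $H_r$, hence injective over it. So $\Ext_{H_r}(\kk,E)$ reduces to $\Hom_{H_r}(\kk,E)$, the socle of $E$ over $H_r$. This socle lies in degrees at least $r$.

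Fix an internal degree $t$. The bar complex computing $\Ext_H^{*,t}(\kk,E)$ is the inverse limit of the bar complexes computing $\Ext_{H_r}^{*,t}(\kk,E)$, and the restriction maps are surjective. These complexes are acyclic for $r>|t|$. By the Milnor exact sequence, so is their limit.
\end{proof}

We now prove (c). Let $\mathcal C$ be the algebra of singular cochains of $\Omega$. Through $\kappa$, the complexes
\[K_j=C^*(P_j,D_j),\qquad E_j=C^*(P_j,D_j')\]
are differential graded $\mathcal C$-modules. We have $K_j\subset E_j$ and $K_0=E_0$. By \eqref{exc}, restriction gives a quasi-isomorphism of modules $E_j/K_j\to K_{j-1}$.

The cohomology of $E_j$ is a free $H$-module. Indeed, let $Q_j$ be the space of initial parts $(\gamma_0,\dots,\gamma_{j-1})$ of strings in $P_j$. Let $Q_j'\subset Q_j$ be the subset where one of these paths is constant. The projection and $\kappa$ define a map $P_j\to Q_j\times\Omega$. It is a homotopy equivalence over $Q_j$: an inverse completes $(\gamma_0,\dots,\gamma_{j-1})$ and $\omega\in\Omega$ by the path $\gamma_j=(\gamma_0\cdots\gamma_{j-1})^{-1}\omega$. The set $D_j'$ is the preimage of $Q_j'$. The K\"unneth formula therefore gives
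\[H^*(E_j)\simeq H^*(Q_j,Q_j')\otimes H.\]

Suppose that (c) fails for our prime $p$, so that $H^*(K_n)$ is nonzero in only finitely many degrees. There is an algebraic Eilenberg--Moore spectral sequence \cite[Part III, \S4]{KM}
\[\Ext_H(H^*(K_n),H^*(E_j))\ \Longrightarrow\ H^*\RHom_{\mathcal C}(K_n,E_j).\]
Its second term is zero by Lemma \ref{ext}. It comes from a complete filtration, so $\RHom_{\mathcal C}(K_n,E_j)$ is acyclic for each $j$.

The exact triangles $K_j\to E_j\to K_{j-1}$ now show, by induction on $j$, that $\RHom_{\mathcal C}(K_n,K_j)$ is acyclic. For $j=n$ this says that the identity of $K_n$ is zero in the derived category. Hence $H^*(P_n,\Delta)=0$, contradicting Lemma \ref{simplex}. This completes the proof of Theorem \ref{top}. \qed

\section{\bf Proofs of Theorems \ref{main}, \ref{riem} and \ref{closed}}

\subsection{Proof of Theorem \ref{main}}\label{s71}
If the segment $AB$ does not lie in $X$, then $A\ne B$ and $\Sigma=\emptyset$. Lemma \ref{poincare} gives $\sep H_*(G_n)=n+1$, and Corollary \ref{euclid} gives $n+1$ trajectories. If $A=B$, the same argument gives $n$.

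In the remaining case $\Sigma$ consists of the $n$-tuples placed in order on the open segment $AB$. It is a closed contractible submanifold of $G_n$, so $H_*(G_n,G_n-\Sigma)$ is one-dimensional by the Thom isomorphism. The space $V$ of Corollary \ref{euclid} then has codimension at most one in $H_*(G_n)$, and $\sep V\ge n$. \qed

\subsection{Proof of Theorem \ref{riem}}
If $\pi_1(M)$ is trivial or infinite, combine Theorem \ref{top} with Proposition \ref{rreduce}.

Let $\pi_1(M)$ be finite and nontrivial. The universal cover is compact. It is not contractible, because its Euler characteristic is divisible by $|\pi_1(M)|$. Lift to it a path in $X$ from $A$ to $B$. By the simply connected case, the ends of the lift are joined by infinitely many trajectories with $n$ reflections. These have a common initial point, so their projections to $M$ are distinct. \qed

\begin{remark}\label{neck}
Let $M=[-1,1]\times S^m$ with the metric $dr^2+\cosh^2r\,d\theta^2$. Its boundary is strictly convex. Along a billiard trajectory of unit speed, $\mu=\cosh^2r\,|\dot\theta|$ is constant and $\dot r^2=1-\mu^2/\cosh^2r$. A trajectory joining the two boundary components crosses the totally geodesic sphere $r=0$, so $\mu<1$. Then $\dot r$ never vanishes, and every link joins the two components. For odd $n$ there is therefore no trajectory from one component to the other.
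\end{remark}

\subsection{Proof of Theorem \ref{closed}}
Here $A=B$, so $\Sigma=\emptyset$. We take $\kk=\Z_2$ and assume that there are finitely many trajectories. The function $f$ and the set $W$ of Proposition \ref{reduce} are invariant under reversal, and $W$ may be chosen to contain any given compact set.

By Lemma \ref{poincare} and \eqref{morse}, for each $j=0,\dots,n-1$ some trajectory has nonzero local homology in degree $j(m-1)$. A trajectory and its reverse have isomorphic local homology. By \eqref{gap}, these $n$ trajectories lie in different orbits. This proves the first assertion, and also the bound $mn/2$ for $m=2$.

Now let $n$ be even and $m\ge3$. The action is free, since $x_{n/2}\ne x_{n/2+1}$. Put $G'=G_n/\Z_2$. Farber \cite[\S3]{F2} proved that $H^q(G')$ is one-dimensional when $q$ lies in one of the intervals
\[I_k=[\,2k(m-1),\,(2k+1)(m-1)\,],\qquad k=0,\dots,n/2-1,\]
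and is zero otherwise. Let $\alpha\in H^1(G')$ be the class of the double cover. Consider the Gysin sequence
\[H^{q-1}(G')\xrightarrow{\alpha}H^q(G')\to H^q(G_n)\xrightarrow{\tau}H^q(G')\xrightarrow{\alpha}H^{q+1}(G').\]
If $q$ is the left end of $I_k$, then $H^{q-1}(G')=0$. The second arrow is then an isomorphism of one-dimensional spaces, so $\tau=0$. If $q$ is interior to $I_k$, then $H^q(G_n)=0$, and again $\tau=0$. Thus multiplication by $\alpha^{m-1}$ is injective on $H^{2k(m-1)}(G')$.

Choose $W$ so large that $W'=W/\Z_2$ carries all the homology of $G'$. Dualizing, we obtain classes $h_k\in H_{(2k+1)(m-1)}(W')$ with
\[h_k\cap\alpha^j\ne0,\qquad j=0,\dots,m-1.\]

We apply the classical minimax argument (cf.\ \cite[Chapter II]{Ch}) to $f$ on $W'$. For a nonzero $h\in H_q(W')$, let $c=c(h)$ be the infimum of the $t$ such that $h$ comes from $\{f\le t\}$. For small $\epsilon>0$, a lift of $h$ to $\{f\le c+\epsilon\}$ has nonzero image in
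\[H_q(\{f\le c+\epsilon\},\{f<c\})\simeq\bigoplus_x C_q(f,x),\]
where $x$ runs over the critical points of level $c$. So one of them has $C_q(f,x)\ne0$. This relative group is generated by cycles lying in small balls about the critical points, where $\alpha$ vanishes. Hence $h\cap\alpha$ comes from $\{f<c\}$. If it is nonzero, then $c(h\cap\alpha)<c(h)$.

The classes $h_k\cap\alpha^j$ thus give, for each $k$, a set of $m$ critical points on different levels. Each has nonzero local homology in some degree belonging to $I_k$. Distinct intervals are at distance at least $m-1$, so by \eqref{gap} these sets are disjoint. We obtain $mn/2$ orbits.

It remains to show that this number is attained. Let $X=S^m$ and $A=(1,0,\dots,0)$, and allow $n$ of either parity. By \cite[\S3]{F2}, the critical set of $L$ consists of the $[n/2]$ spheres
\[x_j=A\cos j\psi+a\sin j\psi,\qquad a\perp A,\quad|a|=1,\]
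where $\psi=2\pi k/(n+1)$ and $1\le k\le[n/2]$, together with one point if $n$ is odd. All these critical manifolds are nondegenerate in the sense of Bott.

Choose distinct numbers $\lambda_1,\dots,\lambda_m$ and put $\Lambda=\operatorname{diag}(0,\lambda_1,\dots,\lambda_m)$. The length function of the ellipsoid $(1+\epsilon\Lambda)S^m$, pulled back to the sphere, is
\[L_\epsilon=\sum_j|(1+\epsilon\Lambda)(x_{j+1}-x_j)|.\]
On the critical sphere with angle $\psi$ we have
\[\frac{\partial L_\epsilon}{\partial\epsilon}\Big|_{\epsilon=0}=\langle\Lambda a,a\rangle\sum_{j=0}^n\frac{(\sin(j+1)\psi-\sin j\psi)^2}{2\sin(\psi/2)}.\]
This is a Morse function of $a\in S^{m-1}$ with $2m$ critical points. Eliminate the normal variables by the implicit function theorem. For small $\epsilon\ne0$ we find that $L_\epsilon$ has exactly $2m$ critical points near each critical sphere, and one near the isolated critical point if $n$ is odd.

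There are no others. For small $\epsilon$, at each of its points the ellipsoid has an inscribed tangent ball of radius $1/2$ and a circumscribed tangent ball of radius $2$. So a chord of length $l$ meeting it at an angle $\theta$ satisfies $\sin\theta\le l\le4\sin\theta$. The lengths of adjacent links of a trajectory therefore differ by a factor of at most $4$. If one link were very short, all the turning angles $2\theta$ would be very small, and the trajectory could not close. Hence the critical points of $L_\epsilon$ stay in a fixed compact subset of $G_n$, and they approach the critical set of $L_0$ as $\epsilon\to0$.

Reversal acts on each critical sphere by $a\mapsto-a$. The ellipsoid thus has exactly $mn/2$ orbits for even $n$, and $1+m(n-1)/2$ for odd $n$. \qed

\end{document}
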